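\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\newtheorem{corX}[thmX]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Mb}{\overline{M}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fU}{\mathfrak{U}}
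\newcommand{\fV}{\mathfrak{V}}
\newcommand{\bI}{\mathbf{I}}

\title{Virtual classes under semistable reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Virtual localization shows that the Gromov--Witten classes of a toric variety are tautological, and Levine and Pandharipande proposed that the same holds for every smooth projective variety.
The main tool for passing beyond torus actions is degeneration over $\mathbf C$, which is unavailable for rigid varieties.
We show that one may degenerate modulo a prime instead.
For a strictly semistable scheme over a discrete valuation ring of any characteristic, we express the specialization of the virtual class of stable maps, up to rational equivalence, through the ordinary virtual classes of the strata.
It follows that the generic fibre has tautological Gromov--Witten classes whenever the strata do.
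As a corollary, the Gromov--Witten classes of Mumford's fake projective plane are tautological in all genera.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Localization and the tautological ring}

Let $X$ be a smooth projective variety over a field. Its \emph{Gromov--Witten classes} are
\[
 \rho_*\Big(\prod_j \psi_j^{a_j}\,\ev_j^*\gamma_j\cap[\Mb_{g,n}(X,\beta)]^\vir\Big)\in H^*(\Mb_{g,n}),
\]
where $\rho$ forgets the map. Cohomology is $\ell$-adic and taken over the algebraic closure, and the $\gamma_j\in H^*(X)$ are arbitrary. Throughout, $\beta$ is a numerical curve class, so classes differing by torsion are summed together. We call $X$ \emph{tautological} if all its Gromov--Witten classes lie in the tautological ring $RH^*(\Mb_{g,n})$. The virtual localization formula \cite{GP} has the following consequence.

\begin{thm}[Graber--Pandharipande]\label{thm:gp}
Smooth projective toric varieties over $\mathbf C$ are tautological.
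\end{thm}

The next statement was proposed by Levine--Pandharipande \cite{LP}, and with arbitrary insertions in \cite{ABPZ}.

\begin{conj}\label{conj}
Every smooth projective variety over $\mathbf C$ is tautological.
\end{conj}

It is known for curves \cite{Jan}, for complete intersections \cite{ABPZ}, and for varieties with a simple normal crossings degeneration over a complex curve whose strata are tautological \cite{MR}. Each of these proofs breaks $X$ into pieces to which localization applies. A rigid variety cannot be broken in this way.

\subsection{Semistable reduction}

Aranha, Khan, Latyntsev, Park and Ravi \cite{AKLPR} stress that virtual classes and their localization make sense in positive and mixed characteristic. We take this as our starting point. A rigid variety is defined over a number field, and it may well break into rational pieces modulo a prime.

Let $R$ be a discrete valuation ring with uniformizer $\pi$, fraction field $F$ and residue field $k$, and let $\ell$ be invertible in $R$. Let $\cX$ be a projective, strictly semistable $R$-scheme. Thus $\cX$ is locally smooth over some $R[x_1,\dots,x_s]/(x_1\cdots x_s-\pi)$, and the components $Y_1,\dots,Y_r$ of its special fibre $X_0$ are smooth. Its \emph{strata} are the smooth $k$-schemes $Y_I=\bigcap_{i\in I}Y_i$, for $I\ne\varnothing$.

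\begin{thmX}\label{A}
Suppose $k$ is a finitely generated field, for example a finite field. If all strata of $\cX$ are tautological, then so is its generic fibre.
\end{thmX}

\begin{corX}\label{B}
Every surface uniformized by Drinfeld's two-dimensional $p$-adic symmetric space, with torsion-free cocompact covering group, is tautological. In particular, Conjecture~\ref{conj} holds for Mumford's fake projective plane \cite{Mum} and for the two of Ishida--Kato \cite{IK}.
\end{corX}

A fake projective plane is a surface of general type with the Betti numbers of $\mathbf P^2$. It is rigid and has finite automorphism group. It carries many unobstructed curves: for large $m$, the smooth members of $|mK|$ have genus $1+9m(m+1)/2$ and move in a family of the expected dimension $9m(m-1)/2$.

Theorem~\ref{A} rests on a statement in the Chow group of the space of stable maps itself. A \emph{type} $\tau$ is a graph with a stratum attached to each vertex. Gluing stable maps to these strata gives a stack $M_\tau$, with a virtual class built from their ordinary virtual classes (Section~\ref{sec:taut}).

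\begin{thmX}\label{C}
Let $R$ be complete, with $k$ algebraically closed. The specialization of $[\Mb_{g,n}(\cX_F,d)]^\vir$ in $\CH_*(\Mb_{g,n}(X_0,d))$ is a linear combination of classes
\[
 p_*\iota_*\big(\theta\cap[M_\tau]^\vir\big).
\]
Here $\iota$ is the gluing map, $p$ forgets markings, and $\theta$ is a monomial in $\psi$-classes and evaluations of divisor classes of $\cX$.
\end{thmX}

Conjecture~\ref{conj} itself remains open. We say nothing about varieties for which no suitable model is available, and we do not treat the other fake projective planes.

\subsection{Relation with Maulik--Ranganathan}

For families over a complex curve, Theorem~\ref{A} is due to Maulik--Ranganathan \cite[Thm.~C]{MR}. They use the logarithmic degeneration formula, followed by reconstruction theorems that recover logarithmic classes from absolute ones. Our proof is independent of theirs and works in all characteristics. It needs neither logarithmic nor expanded stable maps.

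Several ingredients have a history. Pulling virtual classes back from maps to a toric stack is the method of Abramovich--Wise \cite{AW}. Raising an order of vanishing one step at a time goes back to Gathmann \cite{Gat}, and was applied to strata of differentials by Sauvaget \cite{Sau}. The closure of the Abel--Jacobi section \cite{BHPSS} and its higher rank analogues \cite{HS,MoR}, known to be tautological, are examples of what we call cells. Our main new tool is Lemma~\ref{lem:transplant}, which controls the boundary of a cell without describing it.

\subsection{Outline}

Section~\ref{sec:taut} defines tautological classes on the space of stable maps to $X_0$. Section~\ref{sec:cells} introduces cells, and Section~\ref{sec:classes} computes their classes in terms of virtual classes. Theorem~\ref{C}, Theorem~\ref{A} and Corollary~\ref{B} are proved in Sections~\ref{sec:spec}, \ref{sec:ins} and \ref{sec:fake}, respectively.

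\subsection{Conventions and notation}

Put $S=\operatorname{Spec}R$. Until Section~\ref{sec:ins}, $R$ is complete and $k$ is algebraically closed. Degrees are taken with respect to a very ample bundle $\cO(1)$ on $\cX$. We always assume $n\ge1$; by the dilaton equation, nothing is lost in Theorem~\ref{A}. Stacks of stable maps to $\cX$ are proper over $S$ with finite inertia \cite{AO}.

\subsubsection{Chow groups}
We use rational Chow groups, defined through motivic Borel--Moore homology as in \cite{AKLPR,Kha}. They depend only on the underlying reduced stack. They have proper push-forwards and Gysin pull-backs along quasi-smooth morphisms, which are functorial, satisfy base change and are compatible with $\ell$-adic cycle classes. A closed substack of a smooth stack has a cohomology class with supports. To \emph{specialize} a class on a generic fibre, we extend it over $S$ and take its Gysin pull-back to the closed fibre.

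Our stacks have affine stabilizers, and we tacitly restrict to quasi-compact opens. They are therefore stratified by quotient stacks \cite{Kre}. Hence the excision sequence is exact, Chow groups vanish above the dimension, and the top group is spanned by the irreducible components.

\subsubsection{Curves}
A \emph{weighted curve} is a prestable curve with a nonnegative integer on each component, such that the components of weight zero are stable. Weights add under smoothing. For fixed genus, markings and total weight, these form a smooth stack $\fM$ of finite type, and forgetting a marking gives its universal curve \cite{Cos}.

A \emph{graph} $\Gamma$ is the dual graph of a weighted curve, and $\fM_\Gamma\to\fM$ is its gluing map. Legs count as half-edges. We write $C_v$ for the curve at a vertex $v$, and $p_h$, $\psi_h$ for the special point and the cotangent class at a half-edge $h$.

\section{Tautological classes}\label{sec:taut}

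Fix $g$, $d$ and a tuple $\bI=(I_1,\dots,I_n)$ of possibly empty subsets of $\{1,\dots,r\}$. Let $M_n(\bI)\subset\Mb_{g,n}(X_0,d)$ be the closed substack where the $j$th marking maps to $Y_i$ for all $i\in I_j$. When further markings are added, they carry no condition.

A \emph{type} $\tau$ consists of a graph and, for each vertex $v$, a nonempty set $I(v)\subset\{1,\dots,r\}$ and the degrees of the bundles $\cO(Y_i)$ on $C_v$. Put $I(e)=I(v)\cup I(v')$ for an edge $e$ joining $v$ and $v'$. Put $I(e)=I(v)\cup I_j$ if $e$ is the $j$th leg and is attached to $v$. Define
\begin{equation}\label{eq:Mtau}
 M_\tau=\prod_v\Mb_v(Y_{I(v)})\times_{\prod_hY_{I(v(h))}}\prod_eY_{I(e)},
\end{equation}
where $\Mb_v$ denotes stable maps with the numerical data of $v$, and $e$ runs over edges and legs. The class $[M_\tau]^\vir$ is the Gysin pull-back of the product of the virtual classes. Gluing gives a finite map $\iota:M_\tau\to M_n(\bI)$.

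\begin{defn}
A class on $M_n(\bI)$ is \emph{tautological} if it is a linear combination of classes $p_*\iota_*(\theta\cap[M_\tau]^\vir)$ as in Theorem~\ref{C}.
\end{defn}

A \emph{decoration} is a polynomial in the $\psi_h$, the $c_1(L|_{p_h})$ and the Chern classes of the complexes $R\Gamma(C_v,L)$. Here $L$ runs over the line bundles on the universal curve generated by $\operatorname{Pic}(\cX)$, the dualizing sheaf, the markings and the boundary divisors.

\begin{lem}\label{lem:std}
Let $\theta$ be a decoration and $w=\iota_*(\theta\cap[M_\tau]^\vir)$.
\begin{enumerate}
\item The Gysin pull-back of $w$ along $\fM_\Gamma\to\fM$ is a sum of push-forwards of decorated classes $[M_{\tau'}]^\vir$, over common degenerations $\tau'$ of $\tau$ and $\Gamma$.
\item The class $w$ is tautological. Tautological classes are preserved by $\psi_j$ and by $\ev_j^*c_1(L)$ for $L\in\operatorname{Pic}(\cX)$.
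\item Suppose the strata are tautological. Then $\rho_*(\ev^*\gamma\cap w')$ lies in $RH^*(\Mb_{g,n})$ for every tautological class $w'$ and every $\gamma\in H^*(\prod_jY_{I_j})$, where $Y_\varnothing=X_0$.
\end{enumerate}
\end{lem}

\begin{proof}
This is the usual calculus of tautological classes; see \cite[\S1]{FP} and \cite{Bae}. It uses only the splitting and forgetful properties of virtual classes, which hold in any characteristic by base change.

Part (1) is the splitting property together with the excess formula, with a factor $-\psi_h-\psi_{h'}$ for each common edge. For (2), Grothendieck--Riemann--Roch expresses $\operatorname{ch}R\Gamma(C_v,L)$ as a push-forward from the universal curve plus a term supported on the nodes. We apply this and (1) repeatedly, noting that $p^*\psi_j-\psi_j$ is a sum of boundary divisors. For (3), insert the K\"unneth decomposition of the push-forward of the insertions along $\prod_eY_{I(e)}\to\prod_hY_{I(v(h))}$. The result is obtained from Gromov--Witten classes of the strata by gluing and forgetting markings.
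\end{proof}

\section{Cells}\label{sec:cells}

\subsection{Curves with fields}

Fix a split torus $T$ with cocharacter lattice $N$, and a graph $\Gamma$. For a $T$-bundle $P$ and a character $\chi$, let $P_\chi$ be the associated line bundle. If $\Lambda$ consists of some vertices of $\Gamma$ and some of the edges between them, let $C_\Lambda$ be the curve glued from these.

A \emph{field} is a section of $P_\chi(A)$ on $C_\Lambda$, where $\chi$, $\Lambda$ and an integral combination $A$ of the marked points of $C_\Lambda$ are fixed in advance. A \emph{projective} field is a nonzero section taken up to scalars. For a finite list of such specifications, let $\fE$ be the classical stack over $S$ parametrizing a curve in $\fM_\Gamma$, a $T$-bundle $P$ on it, and the fields.

For use in Section~\ref{sec:ins} we allow one further datum. Given a toric variety $W$ over $\mathbf Z$ whose torus contains $T^n$, this is a point of $[W/T^n]$ lying over the $T^n$-torsor $(P|_{p_j})_j$.

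The \emph{discrete data} of a point of $\fE$ are its image in $S$, its weighted dual graph, the components on which each field vanishes identically, the orders of each field at the special points of the other components, and the torus orbit in $W$.

\subsection{Charts}

A \emph{chart} consists of a graph $\Gamma'$ contracting onto $\Gamma$, an element $u_h\in N$ for each half-edge, and, for each vertex $v$, a basis $B_v$ of the character lattice and integers $d_{v,\chi}\ge0$ for $\chi\in B_v$.

Let $\fF$ parametrize smooth pointed curves $C_v$, a nonzero tangent vector at each $p_h$, and effective divisors $D_{v,\chi}$ of degree $d_{v,\chi}$ that avoid the $p_h$. We call these the \emph{free divisors}. The fibres of $\fF\to S$ are geometrically irreducible. Writing $\chi^\vee$ for the dual basis, the divisor
\[
 \sum_hu_hp_h+\sum_{\chi\in B_v}\chi^\vee D_{v,\chi}
\]
defines a $T$-bundle on $C_v$ with a rational section $\sigma_v$. The leading coefficient of $\sigma_v$ with respect to the tangent vector trivializes the fibre at $p_h$. To obtain a point of $\fE$ it remains to choose the following \emph{coordinates}:
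\begin{itemize}
\item an element $t_e\in T$ for each edge, to glue the bundles;
\item a scalar $c_{v,s}$ for each field $s$, of character $\chi_s$, and each vertex $v$ of its domain, to put $s|_{C_v}=c_{v,s}\,\chi_s(\sigma_v)$;
\item a point of $W$.
\end{itemize}
These form a scheme $H$. A torus $\mathbb T$ acts on $\fF\times H$ by rescaling the tangent vectors, the $\sigma_v$ and the projective fields.

\begin{defn}
Let $V\subset H$ be irreducible, locally closed and $\mathbb T$-stable. Suppose the recipe above defines a morphism $\phi:\fF\times_SV\to\fE$ whose image has constant discrete data. The closure of that image is called a \emph{cell}.
\end{defn}

Thus in a cell the coordinates are constrained in an arbitrary way, while the curves and the free divisors are not constrained at all. This property passes to the boundary.

\begin{lem}\label{lem:transplant}
Let $Z$ be a cell and $\xi\in Z$. There are a chart and a morphism $\phi':\fF'\times_SV'\to\fE$ as above whose image contains $\xi$ and lies in $Z$. Each vertex of the new chart carries the basis of the vertex onto which it contracts. If the chart of $Z$ has no free divisors, neither has the new one.
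\end{lem}

\begin{proof}
Choose a complete discrete valuation ring $O$, with uniformizer $\varpi$ and algebraically closed residue field $\kappa$, and a map $\operatorname{Spec}O\to Z$ sending the closed point to $\xi$ and the generic point to the generic point. After a finite extension, its generic fibre lifts to $\fF\times V$. Let $y$ be the resulting point of $V$. Acting by $\mathbb T$, we may assume that the tangent vectors and the projective fields extend over $O$ with nonzero reduction.

\emph{The limit.} Let $C/O$ be the curve. Normalizing along the nodes of the generic fibre gives normal surfaces $C_v/O$, and $\sigma_v$ is a rational section of $P$ on $C_v$. Let $\nu_w\in N$ be its order along a component $C_w$ of the closed fibre. Then $\nu_w(\varpi)^{-1}\sigma_v$ restricts to a rational section $\sigma_w$ on the normalization of $C_w$. Away from the special points, its divisor is cut out by the closures of the $D_{v,\chi}$. Each field is a constant multiple of $\chi_s(\sigma_v)$, so it restricts to a constant multiple of $\chi_s(\sigma_w)$. After choosing tangent vectors at the new nodes, we have written $\xi$ in a chart with the inherited bases. Let $\fF'$ be its stack, and $y'\in H'(\kappa)$ the coordinates of $\xi$.

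\emph{Transplanting.} Take any point of $\fF'(\kappa)$, with glued curve $C'_0$ and free divisors $D'$. Identify the complete local rings of $C'_0$ and of $C_\kappa$ at corresponding nodes and markings, respecting branches and tangent vectors. There are no local-to-global obstructions to deforming a pointed nodal curve. Hence $C'_0$ has a deformation $C'/O$ for which these identifications lift to isomorphisms
\begin{equation}\label{eq:local}
 \widehat\cO_{C',q}\cong\widehat\cO_{C,q}
\end{equation}
respecting the marked sections. In particular the generic fibres of $C'$ and $C$ have the same graph.

Define an $N$-valued Weil divisor on $C'_v$ as the sum of three parts. The first is $\sum\nu_wC'_w$. The second consists of the horizontal components of $\operatorname{div}\sigma_v$ that pass through a special point of the closed fibre; these are finite and local over $O$, so \eqref{eq:local} carries them to $C'_v$. The third is any lift of the divisors $D'$. The sum is Cartier: at the special points this follows from \eqref{eq:local}, and elsewhere $C'$ is regular.

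We obtain a bundle $P'$ on $C'_v$ with a rational section $\sigma'_v$, and \eqref{eq:local} identifies $(P',\sigma')$ with $(P,\sigma)$ at each special point. Use these identifications to transfer the tangent vectors, the gluing at the generic nodes and the point of $[W/T^n]$. Define the fields by the same scalars as before. They are regular at the special points by \eqref{eq:local}. They are regular elsewhere because their vertical multiplicities are unchanged and they have no poles along free divisors.

This gives an $O$-point of $\fE$. Coordinates are read off from the scalars, the $\nu_w$ and the complete local rings at the special points. So its generic fibre has coordinates $y$ and lies in $Z$. Its closed fibre therefore lies in $Z$ too, and it is the chosen point of $\fF'(\kappa)$ with coordinates $y'$.

Thus $\fF'_\kappa\times\{y'\}$ maps into $Z$, and so does $\fF'_\kappa\times\mathbb T'y'$. Let $V'$ be the closure of the image of $\mathbb T'y'$ in the locus of $H'$ with the same discrete data. Since $\fF'$ has geometrically irreducible fibres, $\fF'\times_SV'$ maps into $Z$.
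\end{proof}

\begin{cor}\label{cor:div}
Let $Z$ be a cell and $Z'\subset Z$ a prime divisor. If the generic points of $Z'$ and $Z$ have different discrete data, then $Z'$ is a cell, with a chart as in Lemma~\ref{lem:transplant}.
\end{cor}

\begin{proof}
The lemma gives a cell that contains $Z'$ and is properly contained in $Z$.
\end{proof}

\section{Classes of cells}\label{sec:classes}

In this section we work over $k$.

\subsection{Statement}

Fix characters $\chi_1,\dots,\chi_r$ of $T$ and a tuple $\bI$. We need two cases:
\begin{enumerate}
\item[(a)] $T$ is the kernel of the product map $\Gm^r\to\Gm$, and the $\chi_i$ are the coordinates;
\item[(b)] $T=\Gm$, $r=1$ and $\chi_1$ is the identity.
\end{enumerate}
A \emph{type} $\tau$ is now a graph with, at each vertex, a degree for $P$ and a set $I(v)$. We require that $\{\chi_i:i\notin I(v)\}$ be part of a basis consisting of some of the $\chi_i$. In case (a) this says $I(v)\neq\varnothing$, as before.

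Let $\Lambda_i$ be the full subgraph on the vertices with $i\notin I(v)$. Let $\partial_i$ be the sum of the points where $C_{\Lambda_i}$ meets the rest of the curve, and of its markings $p_j$ with $i\in I_j$. Let $\fE_\tau$ be the derived stack parametrizing a curve in $\fM_\Gamma$, a bundle $P$, and sections
\[
 x_i\in R\Gamma\big(C_{\Lambda_i},P_{\chi_i}(-\partial_i)\big),\qquad i=1,\dots,r.
\]
It is quasi-smooth, and its truncation is a stack of curves with fields. A cell in it is \emph{admissible} if each $B_v$ consists of some of the $\chi_i$, including all those with $x_i|_{C_v}\ne0$.

Let $\mathsf R_\tau$ be the ring generated by the $\psi_h$, the $c_1(P_\chi|_{p_h})$ and the Chern classes of the $R\Gamma(C_v,P_\chi)$. A \emph{degeneration} $\tau'\to\tau$ is a contraction of graphs, compatible with degrees, with $I(v')\supset I(v)$ whenever $v'\mapsto v$. It induces a finite map of truncations $\iota:\fE_{\tau'}\to\fE_\tau$, and $\iota^*\mathsf R_\tau\subset\mathsf R_{\tau'}$.

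\begin{prop}\label{prop:cell}
Let $\fU$ be a quasi-compact open in the stack of pairs $(C,P)$. Suppose there is an effective combination $A$ of the markings such that $H^1(C,P_{\chi_i}(A))=0$ for all $i$ and all points of $\fU$. Then, over $\fU$, the class of every admissible cell $Z\subset\fE_\tau$ lies in
\[
 \sum_{\tau'\to\tau}\iota_*\big(\mathsf R_{\tau'}\cap[\fE_{\tau'}]^\vir\big).
\]
\end{prop}

\subsection{Proof}

We restrict everything to $\fU$. The vanishing of $H^1$ passes to subcurves and their partial normalizations, and persists when $A$ is enlarged. Chains of proper degenerations have bounded length, so we may assume the result for all proper degenerations of $\tau$. If the generic point of $Z$ has a more degenerate type $\tau'$, then $Z$ is the image of an admissible cell in $\fE_{\tau'}$ and we are done.

So assume that, at the generic point of $Z$, each $C_v$ is smooth and $x_i|_{C_v}\ne0$ for $i\notin I(v)$. Let $B_v$ be the bases of the chart of $Z$. For the rest of the proof, all cells have bases inherited from these.

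\emph{Step 1: auxiliary fields.} For each $v$ and each $\chi_i\in B_v$ with $i\in I(v)$, introduce a projective field $z_{v,i}$ in $H^0(C_v,P_{\chi_i}(A_v))$, where $A_v$ is a large multiple of the sum of the special points of $C_v$. This gives a product of projective bundles $q:\fP\to\fE_\tau$. Let $\mathsf R$ be the ring generated by $\mathsf R_\tau$ and the hyperplane classes $\eta_{v,i}$.

Putting $z_{v,i}=\chi_i(\sigma_v)$ lifts $Z$ to a cell $Z^+\subset\fP$ that surjects onto $Z$. If $e$ is the relative dimension, $q_*((\sum\eta_{v,i})^e\cap[Z^+])$ is a nonzero multiple of $[Z]$.

Let $\fV\supset\fP$ be defined in the same way, except that $x_i$ is any section of $P_{\chi_i}(A)$ on $C_{\Lambda_i}$. By the vanishing of $H^1$, the stack $\fV$ is smooth and irreducible. The stack $\fP$ is the derived zero locus of the restrictions of the $x_i$ to the finite schemes $A+\partial_i$.

\emph{Step 2: strata.} Let $\fV^\circ\subset\fV$ be the open where the $C_v$ are smooth and no field vanishes identically on any $C_v$ in its domain. There, the fields on $C_v$ are indexed by the basis $B_v$, so they determine a rational section $\sigma_v$ of $P$. Stratify $\fV^\circ$ by the orders $u=(u_h)$ of these sections. A nonempty stratum has the form
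\[
 \fV_u=[\fF\times H_u/\mathbb T_0].
\]
Here $H_u$ is the torus of gluing coordinates $(t_e)$ satisfying $\chi_i(t_e)=1$ whenever $e$ is an edge of $\Lambda_i$ at which $x_i\neq0$. The torus $\mathbb T_0$ rescales the tangent vectors and the $z_{v,i}$, and it acts on $H_u$ by translations. Let $Q_u$ be the quotient of $H_u$ by the image of $\mathbb T_0$. Then $\fV_u\to Q_u$ is smooth with irreducible fibres. The cells with generic point in $\fV_u$ are exactly the closures of the preimages of subvarieties of $Q_u$. In particular $\fV$ is a cell.

Call a cell a \emph{boundary cell} if it misses $\fV^\circ$. Let $\mathsf K\subset\CH_*(\fP)$ be the $\mathsf R$-module generated by $[\fP]^\vir$ and the boundary cells in $\fP$. We claim that $\mathsf K$ contains all cells in $\fP$.

\emph{Step 3: closures of strata.} Let $\fV_u\subset\fP$ be a nonempty stratum. The condition that the orders be at least $u$ is imposed on $\fV$ by sections $s_1,\dots,s_L$ of line bundles. Each $s_j$ is the first Taylor coefficient, of some field at some $p_h$, that has not yet been set to zero. It is defined on the zero locus of $s_1,\dots,s_{j-1}$. The value of $x_i$ at an edge of $\Lambda_i$ is counted once. The first Chern classes of these line bundles lie in $\mathsf R$. We list first the sections that cut out $\fP$, and find
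\begin{equation}\label{eq:jets}
 s_L^!\cdots s_1^![\fV]\in\mathsf R\cap[\fP]^\vir\qquad\text{in }\CH_*(\fP).
\end{equation}

By Step 2, the codimension of a stratum is the sum of the orders of vanishing of all fields at all half-edges, minus the number of pairs $(e,i)$ with $e$ an edge of $\Lambda_i$ at which $x_i$ vanishes. Each such pair contributes at least two to the sum. So the zero locus of $s_1,\dots,s_j$ in $\fV^\circ$ consists of one stratum of codimension $j$ and of strata of larger codimension. By Krull's theorem it is irreducible of codimension $j$.

Now evaluate the left side of \eqref{eq:jets} one section at a time. If $s_j$ vanishes identically on a cell, it multiplies the class of that cell by an element of $\mathsf R$. Otherwise its divisor is a sum of cells, by Corollary~\ref{cor:div}. The result is a positive multiple of $[\overline{\fV_u}]$ plus an $\mathsf R$-linear combination of boundary cells in $\fP$. Hence $[\overline{\fV_u}]\in\mathsf K$.

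\emph{Step 4: the other cells.} We use descending induction on $u$. Any other cell with generic point in $\fV_u$ comes from a proper subvariety of $Q_u$. Since $Q_u$ is open in an affine space, this subvariety is a sum of divisors of rational functions on subvarieties of $Q_u$. Pull these functions back to the corresponding cells. The components of their divisors outside $\fV_u$ are cells, by Corollary~\ref{cor:div}. Each is a boundary cell or has generic point in a stratum with larger orders. This proves the claim, and in particular $[Z^+]\in\mathsf K$.

\emph{Step 5: push-forward.} The Segre classes of the bundles $H^0(C_v,P_{\chi_i}(A_v))$ lie in $\mathsf R_\tau$, so $q_*(\mathsf R\cap[\fP]^\vir)\subset\mathsf R_\tau\cap[\fE_\tau]^\vir$.

A boundary cell is the image of a cell $Z'$ in $\fP\times_{\fE_\tau}\fE_{\tau'}$, where $\tau'\to\tau$ is the proper degeneration given by its generic point. At that point $z_{v,i}$ is nonzero on some component. Its leading coefficient at a special point of that component is a nonzero section of a line bundle on $Z'$, whose class lies in $\eta_{v,i}+\mathsf R_{\tau'}$. By Corollary~\ref{cor:div}, $\eta_{v,i}\cap[Z']$ therefore lies in $\mathsf R_{\tau'}\cap[Z']$, up to cells of smaller dimension. By induction on dimension we can eliminate all the hyperplane classes.

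Finally, forgetting the $z_{v,i}$ sends the class of a cell to a multiple, possibly zero, of the class of an admissible cell. Only proper degenerations of $\tau$ occur here, so the induction hypothesis applies. \qed

\section{The specialization formula}\label{sec:spec}

\subsection{The universal target}

Take $T$ as in case (a), and put
\[
 \cA=\big[\operatorname{Spec}\big(R[x_1,\dots,x_r]/(x_1\cdots x_r-\pi)\big)\big/T\big].
\]
The divisors $Y_i$ define a smooth morphism $\cX\to\cA$. The stratum $Y_I$ is the preimage of $\cA_I=\{x_i=0\text{ for }i\in I\}$, and the generic fibre of $\cA$ is $\operatorname{Spec}F$.

Let $\fN$ be the derived stack of maps from weighted curves to $\cA$ for which $P$ has degree zero on the components of weight zero. Forgetting a marking again gives the universal curve. Let $\fN(\bI)$ be the closed substack of the special fibre where $x_i(p_j)=0$ for $i\in I_j$. Weighting a stable map by its degree gives a morphism of derived stacks
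\[
 f:\Mb_{g,n}(\cX/S,d)\to\fN.
\]
Its relative tangent complex is the cohomology of the vector bundle $T_{\cX/\cA}$ pulled back to the curve. Hence $f$ is quasi-smooth. On generic fibres, $\fN_F=\fM_F$ and $f^![\fN_F]$ is the usual virtual class.

The stack $\fE_\tau$ is the fibre product \eqref{eq:Mtau} with each $Y_I$ replaced by $\cA_I$. Its derived base change along $f$ is therefore $M_\tau$, and for $\theta\in\mathsf R_\tau$ we get
\begin{equation}\label{eq:pull}
 f^!\iota_*(\theta\cap[\fE_\tau]^\vir)=\iota_*(\theta\cap[M_\tau]^\vir).
\end{equation}

\subsection{Marking every component}

To apply Proposition~\ref{prop:cell} we need a marking on every component. Write $M=M_n(\bI)$, and let $p:M'=M_{n+m}(\bI)\to M$ be the forgetful map. Let $M'^\circ\subset M'$ be the open where every component not contracted by $p$ carries a marking.

\begin{lem}\label{lem:zeta}
Given an integer $e$, there are an $m$ and a cohomology class $\zeta$ of codimension $m$ on $M'$ such that:
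\begin{enumerate}
\item $p_*(\zeta\cap p^*w)=m!\,w$ for all $w\in\CH_*(M)$;
\item $p_*(\zeta\cap\epsilon)=0$ for all $\epsilon\in\CH_{e+m}(M'\smallsetminus M'^\circ)$;
\item $\zeta\cap\iota_*(\theta\cap[M_\tau]^\vir)$ is tautological for every type $\tau$ and decoration $\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
For $b\gg0$, consider the bundle $\cH=(\omega_C(\sum p_j)\otimes\cO(3))^{\otimes b}$ on the universal curve of $M$, and let $m$ be its degree. It defines a map from $M$ to a smooth stack $\fB$ of finite type, parametrizing pointed curves with a very ample line bundle that has no $H^1$. We weight these curves by the degree of that bundle. Let $\fB'\to\fB$ be the $m$-fold iterated universal curve, so that $M'=M\times_\fB\fB'$. Let $E\to\fB$ be the vector bundle $H^0(C,\cH)$, and $E'$ its pull-back to $\fB'$.

Let $Z_0\subset E'$ be the closure of the locus where the curve is smooth and the divisor of the section is the sum of the $m$ new markings. Its class is the pull-back of a unique class $\zeta$ on $\fB'$. Since $Z_0\to E$ is proper of degree $m!$, part (1) holds.

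For (3), note that $Z_0$ is an admissible cell in case (b), and that Proposition~\ref{prop:cell} applies with $A=0$. For a type with graph $\Gamma$, let $C''$ be the subcurve on which the section is required to vanish. The corresponding virtual class is the Euler class of $H^0(C'',\cH)$ on $E'\times_\fM\fM_\Gamma$. So $\zeta$ is a sum of push-forwards of decorations along gluing maps, and Lemma~\ref{lem:std} gives (3).

For (2), call a section of $\cH$ \emph{good} if on every component it has a simple zero at a nonspecial point. Near such a zero, the divisor of the section is \'etale over the base. So at a point of $Z_0$ with good section, exactly one new marking specializes to this zero, and it lies on the component in question. Hence the pull-back of $p_*(\zeta\cap\epsilon)$ to $E|_M$ is supported on the sections that are not good.

Consider a component on which $\cH$ has degree $\delta$, so that $\delta\ge b$. The restrictions of sections to it form a space of dimension at least $\delta-c$, with $c$ independent of $b$. Those with no simple nonspecial zero have at most $\delta/2$ distinct nonspecial zeros, so they form a set of dimension at most $\delta/2+1$. For large $b$, the sections that are not good thus have codimension greater than $\dim M-e$ in every fibre. The class vanishes for dimension reasons, and (2) follows by homotopy invariance.
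\end{proof}

\begin{prop}\label{prop:pullcell}
If $Z\subset\fN(\bI)$ is a cell without free divisors, then $f^![Z]$ is a tautological class on $M_n(\bI)$.
\end{prop}

\begin{proof}
Let $w=f^![Z]$, and apply Lemma~\ref{lem:zeta} with $e$ its dimension. The flat pull-back of $Z$ to the stack with $m$ more markings is a sum of cells without free divisors, one for each distribution of the new markings among the vertices. Some $x_i$ vanishes at each vertex, since $x_1\cdots x_r=0$. As there are no free divisors, we may take the remaining characters as the basis. So each of these cells is the image of an admissible cell in some $\fE_\tau$.

Let $A$ be a large multiple of the sum of the markings. Then $H^1(C,P_{\chi_i}(A))=0$ at every point of $M'^\circ$. Indeed, an element of the dual space vanishes on all marked components. It is then a section of the dualizing sheaf of the union of the unmarked components, which is a forest of rational curves on which $P$ is trivial, so it is zero. Thus $M'^\circ$ maps to an open $\fU$ as in Proposition~\ref{prop:cell}.

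By that proposition, \eqref{eq:pull} and excision, we have $p^*w=w_1+\epsilon$. Here $w_1$ is a sum of classes $\iota_*(\theta\cap[M_\tau]^\vir)$ with $\theta$ a decoration, and $\epsilon$ is supported off $M'^\circ$. By Lemma~\ref{lem:zeta}, $m!\,w=p_*(\zeta\cap w_1)$ is tautological.
\end{proof}

\subsection{Proof of Theorem~\ref{C}}

Let $U$ be the closure of $\fN_F$ in $\fN$. It is a cell: its chart has one vertex, all $u_h=0$ and no free divisors, and $V$ is defined over $F$ by $\prod c_i=\pi$. Extend $[\fN_F]$ to a class $[U]$ on $U$. The specialization of the virtual class is $f^!$ applied to the Gysin restriction of $[U]$ to the special fibre. For dimension reasons, this restriction is a linear combination of the components of $U_k$. These are cells without free divisors, by Corollary~\ref{cor:div}. Now apply Proposition~\ref{prop:pullcell}. \qed

\section{Arbitrary insertions}\label{sec:ins}

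Theorem~\ref{C} and Lemma~\ref{lem:std} prove Theorem~\ref{A} for insertions that extend over $\cX$. To reach the others we use a regular model of $\cX_F^n$. Now $k$ is finitely generated, and we may assume $R$ complete. Statements about cells are made after extending $R$ to a complete discrete valuation ring with uniformizer $\pi$ and residue field $\bar k$.

\subsection{A regular model}

The equations $\prod_ix_{ij}=t$, for $1\le j\le n$, define an affine toric variety whose torus contains $T^n$. Let $W$ be a projective toric resolution of it. Put
\[
 \mathcal W=[W/T^n]\times_{\mathbf A^1}S,\qquad \cY=\cX^n\times_{\cA^n}\mathcal W,
\]
where $t\mapsto\pi$ and powers are taken over $S$. Then $\cY$ is regular and projective, with generic fibre $\cX_F^n$. Its reduced special fibre is a simple normal crossings divisor. The closed strata $D_\sigma$ of this divisor are the preimages of the toric strata $\mathcal D_\sigma\subset\mathcal W$. Each maps to some $\prod_jY_{I_j}$, and the interior of $D_\sigma$ is a torus torsor over the interior of $\prod_jY_{I_j}$.

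\begin{lem}\label{lem:span}
The homology of any closed stratum $D$ is spanned by the push-forwards of the classes $\gamma\cap[D_\sigma]$, where $D_\sigma\subset D$ and $\gamma\in H^*(\prod_jY_{I_j})$.
\end{lem}

\begin{proof}
The homology of $D$ is pure. The lowest weight part of Borel--Moore homology has a right exact excision sequence. It therefore suffices that the given classes span this part on the interior of each $D_\sigma$. That interior is open in a vector bundle over an open subset of $\prod_jY_{I_j}$, so the claim follows from excision again.
\end{proof}

Let $U^+$ be the closure of $\fN_F$ in $\fN\times_{\cA^n}\mathcal W$, and extend $[\fN_F]$ to a class $[U^+]$ on it. Like $U$, it is a cell without free divisors.

\begin{lem}\label{lem:sigma}
Push the refined intersection $\mathcal D_\sigma\cdot[U^+]$ forward to $\fN(\bI)$ and apply $f^!$. The result is tautological.
\end{lem}

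\begin{proof}
Write $\mathcal D_\sigma$ as a transverse intersection of toric divisors, all of which lie in the special fibre. Intersecting $[U^+]$ with the first gives a sum of cells, by Corollary~\ref{cor:div}. So does intersecting a cell with a toric divisor that does not contain it.

Suppose instead that a cell $Z$ lies in the divisor $\mathcal D$. The generic point of $Z$ determines an orbit in $W$, on which $\cO(\mathcal D)$ has a nowhere vanishing section that is an eigenvector for the torus. By Corollary~\ref{cor:div}, $c_1(\cO(\mathcal D))\cap[Z]$ is then a combination of cells in $Z$ and of classes $c_1(P_\chi|_{p_j})\cap[Z]$.

Thus $\mathcal D_\sigma\cdot[U^+]$ is a combination of cells without free divisors, with coefficients polynomial in the $c_1(P_\chi|_{p_j})$. The same holds after forgetting the point of $\mathcal W$. Conclude by Proposition~\ref{prop:pullcell} and Lemma~\ref{lem:std}(2).
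\end{proof}

\subsection{Proof of Theorem~\ref{A}}

Additional divisor insertions separate the finitely many numerical classes of a given degree, by the divisor equation. So it suffices to treat the sum over all classes of degree $d$.

Push $\prod\psi_j^{a_j}\cap f^![U^+]$ forward to the regular stack $\Mb_{g,n}\times_S\cY$. Its cohomology class restricts to a Galois-invariant class on the geometric special fibre, and so defines a correspondence
\[
 \Omega:H^*(\Mb_{g,n})\to H^*(\cY_{\bar k}).
\]
We identify the cohomology of the two fibres of $\Mb_{g,n}$ by smooth proper base change. The composite of $\Omega$ with $H^*(\cY_{\bar k})\to H^*(\cX^n_{\bar F})$ is then adjoint to the map defining the Gromov--Witten classes. By Poincar\'e duality, it suffices to show that $\Omega$ kills the orthogonal complement $RH^\perp$ of the tautological ring.

Let $\alpha\in RH^\perp$, and let $D\subset\cY_{\bar k}$ be the preimage of a toric divisor. By base change, the pairing of $\Omega(\alpha)|_D$ with $\gamma\cap[D_\sigma]$ is the integral of $\rho^*\alpha\cdot\ev^*\gamma\cdot\prod\psi_j^{a_j}$ over the class in Lemma~\ref{lem:sigma}. It vanishes by Lemma~\ref{lem:std}. So $\Omega(\alpha)|_D=0$ by Lemma~\ref{lem:span}.

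The kernel of $H^i(\cY_{\bar k})\to\bigoplus_DH^i(D)$ has weights less than $i$. On the other hand, $RH^\perp$ is Galois-stable and pure, so its image in $H^i(\cY_{\bar k})$ is pure of weight $i$. That image is therefore zero. \qed

\section{Fake projective planes}\label{sec:fake}

\begin{lem}\label{lem:rational}
Smooth projective rational varieties of dimension at most two over an algebraically closed field are tautological.
\end{lem}

\begin{proof}
Gromov--Witten classes are constant in smooth projective families, including families of mixed characteristic, by base change for virtual classes. Toric varieties are defined over $\mathbf Z$, so Theorem~\ref{thm:gp} holds in every characteristic. A rational surface is an iterated point blow-up of a toric surface. The space of such blow-ups is connected and contains a toric member.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
Let $F$ be a finite extension of $\mathbf Q_p$, and let $G\subset\mathrm{PGL}_3(F)$ be discrete, cocompact and torsion-free. By Mustafin's theorem (see \cite{Mus}, \cite[\S1]{Mum}), the surface uniformized by $G$ has a regular projective model over the ring of integers of $F$, whose special fibre is a reduced normal crossings divisor. The components are normalized by the blow-up of $\mathbf P^2_k$ at all its $k$-points, and the double curves by $\mathbf P^1$. The dual complex is the quotient of the Bruhat--Tits building by $G$.

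The components may cross themselves. To remove this, adjoin $\varpi=\pi^{1/3}$, and resolve the local models $xyz=\varpi^3$ by subdividing each triangle into nine. This toric resolution is projective and semistable. It is defined by the convex function with value $a^2+b^2+c^2$ at the lattice points $(a,b,c)$, where $a+b+c=3$. That function is symmetric, so the local resolutions glue.

The group $G$ permutes the three vertex types of the building cyclically, and adjacent lattice points never differ by a cyclic permutation of $(a,b,c)$. So the new model is strictly semistable. Its strata are birational to toric bundles over the old strata, hence geometrically rational. By Lemma~\ref{lem:rational} and Theorem~\ref{A}, the surface is tautological.

The fake projective planes of \cite{Mum} and \cite{IK} are obtained from such surfaces, with $F=\mathbf Q_2$, by an embedding $\mathbf Q_2\hookrightarrow\mathbf C$.
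\end{proof}

\begin{thebibliography}{BHPSS}

\bibitem[AO]{AO} D.~Abramovich, F.~Oort, \emph{Stable maps and Hurwitz schemes in mixed characteristics}. Contemp. Math. \textbf{276} (2001).

\bibitem[AW]{AW} D.~Abramovich, J.~Wise, \emph{Birational invariance in logarithmic Gromov--Witten theory}. Compos. Math. \textbf{154} (2018).

\bibitem[AKLPR]{AKLPR} D.~Aranha, A.\,A.~Khan, A.~Latyntsev, H.~Park, C.~Ravi, \emph{Virtual localization revisited}. Adv. Math. \textbf{479} (2025), 110434.

\bibitem[ABPZ]{ABPZ} H.~Arg\"uz, P.~Bousseau, R.~Pandharipande, D.~Zvonkine, \emph{Gromov--Witten theory of complete intersections via nodal invariants}. J. Topol. \textbf{16} (2023).

\bibitem[Bae]{Bae} Y.~Bae, \emph{Tautological relations for stable maps to a target variety}. Ark. Mat. \textbf{58} (2020).

\bibitem[BHPSS]{BHPSS} Y.~Bae, D.~Holmes, R.~Pandharipande, J.~Schmitt, R.~Schwarz, \emph{Pixton's formula and Abel--Jacobi theory on the Picard stack}. Acta Math. \textbf{230} (2023).

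\bibitem[Cos]{Cos} K.~Costello, \emph{Higher genus Gromov--Witten invariants as genus zero invariants of symmetric products}. Ann. of Math. \textbf{164} (2006).

\bibitem[FP]{FP} C.~Faber, R.~Pandharipande, \emph{Hodge integrals and Gromov--Witten theory}. Invent. Math. \textbf{139} (2000).

\bibitem[Gat]{Gat} A.~Gathmann, \emph{Absolute and relative Gromov--Witten invariants of very ample hypersurfaces}. Duke Math. J. \textbf{115} (2002).

\bibitem[GP]{GP} T.~Graber, R.~Pandharipande, \emph{Localization of virtual classes}. Invent. Math. \textbf{135} (1999).

\bibitem[HS]{HS} D.~Holmes, R.~Schwarz, \emph{Logarithmic intersections of double ramification cycles}. Algebr. Geom. \textbf{9} (2022).

\bibitem[IK]{IK} M.-N.~Ishida, F.~Kato, \emph{The strong rigidity theorem for non-archimedean uniformization}. Tohoku Math. J. \textbf{50} (1998).

\bibitem[Jan]{Jan} F.~Janda, \emph{Gromov--Witten theory of target curves and the tautological ring}. Michigan Math. J. \textbf{66} (2017).

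\bibitem[Kha]{Kha} A.\,A.~Khan, \emph{Intersection theory on derived stacks}. arXiv:1909.01332.

\bibitem[Kre]{Kre} A.~Kresch, \emph{Cycle groups for Artin stacks}. Invent. Math. \textbf{138} (1999).

\bibitem[LP]{LP} M.~Levine, R.~Pandharipande, \emph{Algebraic cobordism revisited}. Invent. Math. \textbf{176} (2009).

\bibitem[MR]{MR} D.~Maulik, D.~Ranganathan, \emph{Gromov--Witten theory, degenerations, and the tautological ring}. arXiv:2510.04779.

\bibitem[MoR]{MoR} S.~Molcho, D.~Ranganathan, \emph{A case study of intersections on blowups of the moduli of curves}. Algebra Number Theory \textbf{18} (2024).

\bibitem[Mum]{Mum} D.~Mumford, \emph{An algebraic surface with $K$ ample, $(K^2)=9$, $p_g=q=0$}. Amer. J. Math. \textbf{101} (1979).

\bibitem[Mus]{Mus} G.\,A.~Mustafin, \emph{Nonarchimedean uniformization}. Math. USSR Sb. \textbf{34} (1978).

\bibitem[Sau]{Sau} A.~Sauvaget, \emph{Cohomology classes of strata of differentials}. Geom. Topol. \textbf{23} (2019).

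\end{thebibliography}

\end{document}
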